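\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv*}{Conventions}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Oo}{\mathcal O}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cox}{Cox}

\begin{document}
\centerline{\bf FROBENIUS SUMMANDS OF TRINOMIAL RINGS}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which trinomial rings have finite $F$-representation type, in all dimensions and in every characteristic $p$ above an absolute constant. These rings include the Cox rings of complete rational varieties with a torus action of complexity one. Let $D_i$ be the sum of the prime-to-$p$ parts of the exponents of the $i$th monomial. Assuming that the grading group has no $p$-torsion, the criterion is $\sum(1-1/D_i)<2$. This condition is sufficient in every characteristic. The result extends the theorem of Hara and Ohkawa in dimension two. In higher dimension, the criterion is strictly stronger than log terminality.
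\end{abstract}

\section{Introduction}

A ring $R$ of characteristic $p>0$ has \emph{finite $F$-representation type} (FFRT) if there are finitely many finitely generated $R$-modules such that every Frobenius pushforward $F^e_*R$ is a direct sum of copies of them. Smith and Van den Bergh introduced this notion to study differential operators (\cite{SV}). It also has strong consequences for local cohomology (\cite{TT}).

Deciding which rings have FFRT is a basic open problem, and few classes are understood (see the introduction of \cite{Ma}). Normal toric rings have FFRT (\cite{SV}), whereas some strongly $F$-regular hypersurfaces do not (\cite[Rem.~3.4]{TT}). Hypersurfaces of the form $f+uv$ are studied in \cite{Al}. After toric rings, the next case is that of a torus action of complexity one. Hara and Ohkawa treated dimension two, answering a question of Brenner: when $p$ divides no weight of the quotient orbifold $\PP$, FFRT is equivalent to log terminality (\cite{HO}). In higher dimension, $F$-splitting and $F$-regularity are understood (\cite{AIS}), but to our knowledge no criterion for FFRT was known. We give one for the Cox rings of these varieties.

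Let $(f_i)_{i\in I}$ be at least three pairwise independent linear forms in $X,Y$. For each $i$, fix a tuple of positive integers $l_i=(l_{i1},\dots,l_{in_i})$. The associated \emph{trinomial ring} is
\[
R=k[X,Y][T_{ij}]\big/\big(T_i^{l_i}-f_i\big)_{i\in I},\qquad T_i^{l_i}:=T_{i1}^{l_{i1}}\cdots T_{in_i}^{l_{in_i}}.
\]
For three forms, this is the hypersurface $T_0^{l_0}+T_1^{l_1}+T_2^{l_2}=0$. We assume that
\begin{center}
$(*)$\quad $p$ divides $\gcd(l_{i1},\dots,l_{in_i})$ for at most one $i$.
\end{center}
Let $l'_{ij}$ be the prime-to-$p$ part of $l_{ij}$, and put $D_i:=\sum_j l'_{ij}$. A tuple $(m_i)$ of positive integers is \emph{Platonic} if $\sum(1-1/m_i)<2$.

\begin{thm*}
Let $R$ be a trinomial ring satisfying $(*)$. If $(D_i)$ is Platonic, then $R$ has FFRT. There is an absolute constant $p_0$ such that for $p>p_0$,
\[
R\text{ has FFRT}\iff (D_i)\text{ is Platonic}.
\]
\end{thm*}

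The constant depends neither on the dimension nor on the exponents. We do not compute it, and for $p\le p_0$ we prove the converse only in the cases of Remark \ref{small}.

Over $\mathbb C$, log terminality is equivalent to the Platonic condition on the \emph{maxima} of the exponents (\cite{ABHW}). For FFRT it is their \emph{sums} that matter. For example, $x_1x_2+y_1y_2y_3+z_1\cdots z_5$ has FFRT in every characteristic. The threefold $x^2+y^2z+w^l=0$ is log terminal for all $l$, but for $p>p_0$ and $p\nmid l$ it has FFRT only if $l\le5$.

In Section \ref{S2}, we describe the graded summands of $F^e_*R$ as vector bundles on $\PP$ with one chain of lattices for each variable. This builds on the orbifold method of \cite{HO}, and gives the sufficiency of the criterion.

In Section \ref{Sred}, we use the theorem of Hara and Ohkawa to reduce the converse to finitely many hypersurfaces and to the series $x^2+y^2z+w^l$. All of these are log terminal. We treat them in Sections \ref{Stub} to \ref{Sseries}. In each case, a modified Frobenius pullback acts on a one-parameter family of parabolic bundles. If $R$ had FFRT, the Frobenius summands would single out finitely many members of the family, and counting preimages shows that this is impossible. Maps of moduli spaces induced by Frobenius pullback have been studied before, for instance in \cite{LP}. Section \ref{Scox} gives the application to Cox rings.

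\begin{conv*}
The field $k$ is algebraically closed of characteristic $p$, $F$ is the absolute Frobenius, and $q=p^e$. We let $x_i\in\PP$ be the zero of $f_i$, with local parameter $t_i$, and put $U:=\PP\setminus\{x_i\}_{i\in I}$. A \emph{summand} is a direct summand. We write $\hom$ for $\dim\Hom$, and $\Sigma J$ for the sum of a finite set $J$ of integers.
\end{conv*}

\section{Frobenius summands and parabolic bundles}\label{S2}

\subsection{Chain bundles}

\begin{defn}
A \emph{chain bundle} $V$ is a vector bundle on $U$ together with, for each $(i,j)$, a decreasing sequence $(\Lambda_{ij}(n))_{n\in\Z}$ of $\Oo_{\PP,x_i}$-lattices in its generic fibre such that $\Lambda_{ij}(n+l_{ij})=t_i\Lambda_{ij}(n)$. Morphisms are maps of bundles on $U$ that preserve the lattices. A \emph{shift} of $V$ is obtained by translating the indices of each chain.
\end{defn}

Chain bundles form a Krull--Schmidt category. Let $\Oo$ be the trivial bundle with $\Lambda_{ij}(n)$ generated by $t_i^{\lceil n/l_{ij}\rceil}$. Every chain bundle of rank one is a shift of $\Oo$. For a family of integers $s=(s_{ij})$, let $\Phi^e_sV$ be $F^e_*V$ with the chains
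\[
n\mapsto \Lambda_{ij}(qn+s_{ij}).
\]
Let $\C$ be the set of isomorphism classes of indecomposable summands of the $\Phi^e_s\Oo$, for all $e\ge0$ and all $s$. It is stable under shifts, and each $\Phi^e_s$ sends members of $\C$ to sums of members of $\C$. We say that the exponents are \emph{of finite type} if $\C$ is finite up to shift.

\begin{prop}\label{dict}
Assume $(*)$. Then $R$ has FFRT if and only if its exponents are of finite type.
\end{prop}
\begin{proof}
The ring $R$ is graded by the quotient $K$ of $\bigoplus\Z e_{ij}$ in which the elements $\sum_jl_{ij}e_{ij}$ are identified. Condition $(*)$ says that $K$ has no $p$-torsion. As a $k[X,Y]$-module, $R$ is free on the monomials divisible by no $T_i^{l_i}$. Hence $R$ embeds in its localization $R_T$ at the $T_{ij}$, whose degree zero part is $\Oo(U)$. For $f\in\Oo(U)$ and a Laurent monomial $T^a$, we have $fT^a\in R$ if and only if $l_{ij}\operatorname{ord}_{x_i}f+a_{ij}\ge0$ for all $i,j$.

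For a chain bundle $V$, let $M(V)\subset\Gamma(U,V)\otimes_{\Oo(U)}R_T$ be spanned by the $vT^a$ with $v\in\Lambda_{ij}(-a_{ij})$ for all $i,j$. The functor $M$ to $K$-graded $R$-modules is fully faithful. Indeed, inverting the $T_{ij}$ recovers $\Gamma(U,V)$, and each lattice is generated by the sections over $U$ that it contains. Since multiplication by $q$ is injective on $K$, we have
\[
F^e_*R=\bigoplus_s\Big(\bigoplus_{w\in K}R_{qw-s}\Big)=\bigoplus_s M(\Phi^e_s\Oo),
\]
where $s$ runs through any set of representatives of $K/qK$. Shifting $V$ shifts the grading of $M(V)$. Thus finite type implies FFRT.

Conversely, assume FFRT, and complete at the ideal $\mathfrak m$ generated by the $T_{ij}$. Only finitely many indecomposable modules occur in the completions of the $M(V)$, $V\in\C$. The next lemma concludes the proof.
\end{proof}

\begin{lem}
Let $M,N$ be finitely generated $K$-graded modules that are indecomposable as graded modules. If their completions have a common non-zero summand, then $N$ is a shift of $M$.
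\end{lem}
\begin{proof}
Suppose not. Let $\mathfrak a\subset\operatorname{End}_R(M)$ be the graded ideal of maps that factor through a sum of copies of $N$. Then $\mathfrak a_0$ lies in the radical of the local finite-dimensional algebra $\operatorname{End}_R(M)_0$, so it is nilpotent. Apply a long product of homogeneous elements of $\mathfrak a$ to a homogeneous vector of $M/\mathfrak mM$. This space has finitely many degrees, so some degree is visited many times and the result is zero. Thus $\mathfrak a$ acts nilpotently on $M/\mathfrak mM$. By Nakayama's lemma, the completion of $\mathfrak a$ contains no non-zero idempotent, a contradiction.
\end{proof}

\subsection{Reduction of exponents}

\begin{prop}\label{reduce}
The following operations on a tuple $l_i$ preserve finite type:
\begin{enumerate}
\item deleting an entry, if $n_i\ge2$;
\item replacing an entry $ab$ by $b$;
\item replacing $a$ entries equal to $b$ by one entry $ab$.
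\end{enumerate}
Moreover, $(l_{ij})$ is of finite type if and only if $(l'_{ij})$ is.
\end{prop}
\begin{proof}
Each operation comes with an additive functor on chain bundles. In (1), forget a chain. In (2), replace $\Lambda(n)$ by $\Lambda(an)$. In (3), put $\Lambda(an+j):=\Lambda_j(n)$ for $0\le j<a$. This last functor is defined on the objects for which the resulting sequence decreases, a condition inherited by summands.

Every $\Phi^e_s\Oo$ for the new exponents is the image of some $\Phi^e_{s'}\Oo$ for the old ones. Take $s'=as$ in (2), and $s'_j=\lceil(qj+s)/a\rceil$ in (3). Moreover, the shifts of a fixed object have finitely many images up to shift. In (3), this holds because the inclusions bound the relative shifts of the $a$ chains. This proves the first assertion.

It remains to pass from $(l'_{ij})$ to $(l_{ij})$. Write $l_{ij}=p^{c_{ij}}l'_{ij}$, and let $c=\max c_{ij}$. Send a chain bundle $V$ for $(l'_{ij})$ to $F^c_*V$ with the chains $n\mapsto\Lambda_{ij}(p^{c-c_{ij}}n)$. This is a chain bundle for $(l_{ij})$. For $e\ge c$, the object $\Phi^e_s\Oo$ is the image of $\Phi^{e-c}_{s'}\Oo$, where $s'_{ij}=\lceil s_{ij}/p^{c_{ij}}\rceil$. We conclude as before, since the $e<c$ contribute finitely many objects up to shift.
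\end{proof}

\subsection{Frames}

A \emph{parabolic bundle} of type $m=(m_i)$ is a chain bundle with a single chain $\Lambda_i$ of period $m_i$ at each $x_i$. These are the vector bundles on the weighted projective line of type $m$ (\cite{GL,CB1}). Near $x_i$, such a bundle has an \emph{adapted basis} $(e_\nu)$ with \emph{types} $a_\nu\in\Z$. This means that $\Lambda_i(a)$ is generated by the $t_i^{\lceil(a-a_\nu)/m_i\rceil}e_\nu$.

The \emph{jumps} are the numbers $b_{ia}=\dim\Lambda_i(a)/\Lambda_i(a+1)$. Let $\deg_0$ be the degree of the bundle on $\PP$ defined by the $\Lambda_i(0)$. The class in $K_0$ is determined by $\deg_0$ and the jumps. The degree and the Euler form are
\begin{align}
\deg B&=\deg_0B+\sum_i\sum_{0\le a<m_i}\frac a{m_i}\,b_{ia}(B),\notag\\
\chi(B,A)&=\rk B\,\rk A+\rk B\deg_0A-\rk A\deg_0B-\sum_i\sum_{0\le a'<a<m_i}b_{ia}(B)\,b_{ia'}(A).\label{euler}
\end{align}
The canonical bundle $\omega$ has degree $\sum(1-1/m_i)-2$, and its local generator $dt_i/t_i$ has type $-1$. If $m$ is Platonic, every indecomposable bundle $B$ satisfies $\chi(B,B)=1$ and is determined by its class, and there are finitely many of them up to twisting by $\Oo_{\PP}(1)$ (\cite{CB2}).

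\begin{defn}
A \emph{frame} $\sigma$ consists of the following data for each $i$:
\begin{itemize}
\item a non-empty set of pairs $(j,n)$, stable under $(j,n)\mapsto(j,n\pm l_{ij})$;
\item real numbers $\xi_{ij}$ such that the \emph{positions} $n/l_{ij}+\xi_{ij}$ of these pairs are distinct;
\item an enumeration $(\sigma_i(a))_{a\in\Z}$ of the pairs by increasing position $w_i(a)$.
\end{itemize}
Its type $m$ is defined by $w_i(a+m_i)=w_i(a)+1$. A chain bundle $V$ is \emph{adapted} to $\sigma$ if its lattices indexed by the $\sigma_i(a)$ decrease with $a$. They then define a parabolic bundle $V^\sigma$ of type $m$. Let $\C^\sigma$ be the set of indecomposable summands of the $V^\sigma$, for $V\in\C$ adapted to $\sigma$.
\end{defn}

\begin{lem}\label{frame}
The set $\C^\sigma$ contains all line bundles. If the exponents are of finite type, it is finite up to twisting by $\Oo_{\PP}(1)$.
\end{lem}
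\begin{proof}
The line bundle whose generator has type $a_i$ at $x_i$ comes from the rank one chain bundle with $\Lambda_{ij}(n)$ generated by $t_i^{\lceil n/l_{ij}+\xi_{ij}-w_i(a_i)\rceil}$. Shifting all chains at $x_i$ by one period twists $V^\sigma$ by $\Oo_{\PP}(\pm1)$. Up to such shifts, adaptedness bounds the shifts of the chains that occur in $\sigma$.
\end{proof}

\begin{prop}\label{suff}
If $(D_i)$ is Platonic, the exponents are of finite type.
\end{prop}
\begin{proof}
By \ref{reduce}, we may assume $l_{ij}=l'_{ij}$. Consider the frame that contains all pairs, with $\xi_{ij}$ a small perturbation of $s_{ij}/ql_{ij}$. It has type $(D_i)$, and $\Phi^e_s\Oo$ and its summands are adapted to it. Up to shift, only finitely many enumerations arise. For each of them, $V\mapsto V^\sigma$ is fully faithful, and its target has finitely many indecomposables up to twist.
\end{proof}

\subsection{Frobenius pullback}\label{Spull}

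Let $\sigma,\sigma'$ be frames of the same type $m$. Suppose that $(j,n)\mapsto(j,qn+s_{ij})$ sends $\sigma_i(a)$ to $\sigma'_i(g_i(a))$, where $g_i:\Z\to\Z$ is increasing and bijective modulo $m_i$. Note that $g_i(a+m_i)=g_i(a)+qm_i$. For a parabolic bundle $A$, let $G_*A$ be $F^e_*A$ with the chains $a\mapsto\Lambda_i(g_i(a))$. Then $(\Phi^e_sV)^\sigma=G_*(V^{\sigma'})$ for $V$ adapted to $\sigma'$. Hence
\begin{equation}\label{closed}
G_*\text{ sends members of }\C^{\sigma'}\text{ to sums of members of }\C^\sigma.
\end{equation}

Let $G^*N$ be $F^{e*}N$ over $U$, with the following chains: if $(e_\nu)$ is an adapted basis of $N$ with types $a_\nu$, then $(1\otimes e_\nu)$ is an adapted basis with types $g_i(a_\nu)$. A map out of $N$ preserves the chain at $x_i$ exactly when it sends each $e_\nu$ into $\Lambda_i(a_\nu)$. So $G^*$ is well defined and left adjoint to $G_*$.

Both functors are exact, and $G^*$ preserves the rank and permutes the jumps. We have $\chi(\beta,G_*A)=\chi(G^*\beta,A)$ for all $\beta\in K_0$, because $K_0$ is generated by line bundles so negative that both $\operatorname{Ext}^1$ groups vanish.

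\begin{defn}
A connection on a parabolic bundle, regular over $U$, has \emph{exponents} $\rho_i(a)\in k$ if $t_i\nabla_{d/dt_i}$ preserves the chain at $x_i$ and acts on $\Lambda_i(a)/\Lambda_i(a+1)$ as the scalar $\rho_i(a)$.
\end{defn}

Assertion (1) below is the easy half of Weil's criterion (see \cite{CB1}). Assertion (2) adapts the classical argument with the second fundamental form (\cite{MR}).

\begin{lem}\label{conn}
\begin{enumerate}
\item If $W$ is a summand of a bundle that has a connection with exponents $\rho_i(a)$, then $\deg_0W+\sum_i\sum_{0\le a<m_i}\rho_i(a)b_{ia}(W)=0$ in $k$.
\item Let $e=1$. If $W'\subset G^*N$ is a subbundle with $\Hom(W',(G^*N/W')\otimes\omega)=0$, then $W'=G^*W$ for a subbundle $W\subset N$.
\item Let $e=1$. A rank one summand of $G^*N$ is isomorphic to $G^*L$ for a line bundle $L$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), project the connection to $W$ and apply the residue theorem to its determinant.

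For $e=1$, consider the canonical connection on $G^*N$, for which the $1\otimes e_\nu$ are horizontal. Since $g_i$ is bijective modulo $m_i$, it has the exponents $\rho_i(g_i(a)+cm_i)=c$. Let $v\in W'\cap\Lambda_i(a)$. Then $t_i\nabla_{d/dt_i}v-\rho_i(a)v$ lies in $\Lambda_i(a+1)$. So the second fundamental form is a parabolic morphism $W'\to(G^*N/W')\otimes\omega$. In (2) it vanishes, and the generic fibre of $W'$ descends by Cartier's theorem. Let $W\subset N$ be the corresponding subbundle. By exactness, $G^*W=W'$.

In (3), choose at each $x_i$ a generator whose type lies in $g_i(\Z)$. By (1), the line bundle on $\PP$ defined by these generators has degree divisible by $p$, so it is a Frobenius pullback.
\end{proof}

\section{Non-Platonic exponents}

From now on $p$ is larger than an absolute constant, which we increase finitely many times. We suppose that $(D_i)$ is not Platonic and that the exponents are of finite type, and we derive a contradiction. By \ref{reduce}, we may assume that all exponents are prime to $p$.

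\subsection{Minimal cases}\label{Sred}

\begin{thm}[{\cite[Thm 7.2]{HO}}]\label{HO}
Let $D$ be an ample $\mathbb Q$-divisor on $\PP$. If the denominators of its coefficients are prime to $p$ and form a non-Platonic tuple, then $\bigoplus_nH^0(\PP,\Oo(\lfloor nD\rfloor))$ does not have FFRT.
\end{thm}

Consequently, single exponents $(l_i)$ that are prime to $p$ and non-Platonic are not of finite type. Indeed, for $D=\sum x_i/l_i$, the section ring is the part of $R$ with degrees in a subgroup of finite index of $K$. Its Frobenius pushforwards are sums of the corresponding parts of the $M(V)$, $V\in\C$.

\begin{prop}\label{list}
By the operations of \ref{reduce}, we may assume that there are three points, and that the exponents are in one of the following cases.
\begin{itemize}
\item[(A)] Each tuple is $(3)$, $(4)$, $(5)$ or $(2,1)$. At least one is $(2,1)$, and at most one is $(5)$.
\item[(B)] $l_0=(2)$, $l_1=(3,1)$, and $l_2$ is $(4)$, $(5)$ or $(3,1)$.
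\item[(C)] $l_0=(2)$, $l_1$ is $(3)$ or $(2,1)$, and $l_2$ is $(6)$, $(7)$, $(5,1)$, $(4,2)$, $(4,3)$ or $(3,2,1)$. Some tuple has at least two entries.
\item[(D)] $l_0=(2)$, $l_1=(2,1)$ and $l_2=(l)$, with $l\ge8$.
\end{itemize}
\end{prop}
\begin{proof}
A tuple can be reduced as follows.
\begin{center}
\begin{tabular}{c|l}
sum & reduces to\\\hline
$\ge2$ & $(l)$ with $l\ge2$\\
$\ge3$ & $(l)$ with $l\ge3$, or $(2,1)$\\
$\ge4$ & $(l)$ with $l\ge4$, or $(3,1)$\\
$\ge6$ & $(l)$ with $l\ge6$, or $(5,1)$, $(4,2)$, $(4,3)$, $(3,2,1)$
\end{tabular}
\end{center}
If all entries are at most $2$, merge the $1$'s in pairs, and then up to three $2$'s. Otherwise keep a largest entry and apply the earlier lines to the other entries, using also $(4,4)\to(4,2)$ and $(3,3)\to(6)$. The exponents stay prime to $p$.

By \ref{HO}, the largest entries form a Platonic tuple after any such reduction. So exactly three $D_i$ exceed $1$, say $D_0\le D_1\le D_2$. The other points carry no extra structure and may be ignored.

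If $D_0\ge3$, apply the second line to all three tuples. We get (A), or else $(2,1),(2,1),(l)$ with $l\ge6$, which reduces to (C) or (D). If $D_0=2$ and $D_1\ge4$, the third line gives (B). Otherwise $D_0=2$, $D_1=3$ and $D_2\ge6$, and we get (C) or (D).
\end{proof}

\begin{rem}\label{small}
In any characteristic, \ref{reduce} and \ref{HO} exclude finite type when the exponents reduce to non-Platonic single exponents prime to $p$. For example, this applies when $p$ is odd and four of the $D_i$ exceed $1$.
\end{rem}

\subsection{Counting tubes}\label{Stub}

Let $m$ be $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, so that $\deg\omega=0$, and let $h=\max m_i$. For $d\in\Z$, let $\delta=\delta_d$ be the class of rank $h$ and degree $d$ whose jumps at $x_i$ all equal $h/m_i$. By \eqref{euler},
\[
\chi(\beta,\delta)=-\chi(\delta,\beta)=d\rk\beta-h\deg\beta,\qquad
\chi(\beta,\beta)=\tfrac12\sum_{i,a}\Big(b_{ia}(\beta)-\frac{\rk\beta}{m_i}\Big)^2.
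\]
A \emph{root} is a class with $\chi(\beta,\beta)=1$. We use the following facts from \cite{GL,LM}.
\begin{itemize}
\item An indecomposable bundle $B$ is semistable, and $\chi(B,B)\le1$.
\item The semistable bundles of slope $d/h$ form an abelian category $\T_d$. An autoequivalence of the derived category carries $\T_d$ onto the torsion sheaves.
\item In particular, $\T_d$ is a direct sum of uniserial categories, called \emph{tubes}. The classes of the simple objects of a tube add up to $\delta$. An object of class $\delta$ lies in a single tube, and has each of its simple objects once as a composition factor.
\item The simple objects of some tube of $\T_d$ are line bundles.
\end{itemize}
By \eqref{euler}, there is an absolute constant $C>0$ such that
\begin{equation}\label{est}
\chi(\beta,A)\ge\rk A\,\big(\chi(\beta,\delta_d)/h-C\big)
\end{equation}
for all $d$, all $A\in\T_d$ and all roots $\beta$ with $0\le\rk\beta<h$.

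Consider $\sigma,\sigma',G$ as in Section \ref{Spull}, with $e=1$. Let $\eps_i(a)$ be the periodic function $g_i(a)/pm_i-a/m_i$ minus its mean value, and put
\[
\eps(\beta)=\sum_i\sum_{0\le a<m_i}\eps_i(a)b_{ia}(\beta),\qquad \theta(\beta)=\chi(\beta,\delta)/h-\eps(\beta).
\]
We have $G^*\delta_d=\delta_{d'}$ for some $d'$. By the definition of $G^*$, the difference $\deg G^*\beta-p(\deg\beta+\eps(\beta))$ is proportional to $\rk\beta$. Therefore
\begin{equation}\label{theta}
\chi(G^*\beta,\delta_{d'})/h=p\,\theta(\beta).
\end{equation}
Let $Z(\sigma,d)$ be the set of tubes of $\T_d$ that contain a member of $\C^\sigma$. It is finite by \ref{frame}.

\begin{prop}\label{count}
Suppose that
\begin{itemize}
\item[(a)] $\theta(\beta)>C/p$ for every root $\beta$ with $\chi(\beta,\delta)>0$;
\item[(b)] $\eps(L)\ne0$ for every line bundle $L$.
\end{itemize}
Then $|Z(\sigma,d)|>|Z(\sigma',d')|$.
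\end{prop}
\begin{proof}
In each tube $z$ of $\T_d$, the values of $\eps$ on the cyclically ordered simple objects add up to zero. Starting the cycle after a maximal partial sum, we find a uniserial object $N_z$ of class $\delta$ whose subobjects in $\T_d$ all have $\eps\le0$. Let $S_z$ be its simple quotient.

We claim that $G^*N_z$ is semistable. An indecomposable summand of a subbundle of $N_z$ either is a subobject in $\T_d$ or has smaller slope. In the second case it is a root, or $\eps$ vanishes on it. By (a), $\theta(W)\ge0$ for every subbundle $W\subset N_z$. If $G^*N_z$ were unstable, its maximal destabilizing subbundle would satisfy the hypothesis of \ref{conn}(2), because $\deg\omega=0$. It would be of the form $G^*W$, contradicting \eqref{theta}. Thus $G^*N_z$ lies in a tube $\varphi(z)$ of $\T_{d'}$.

Under the autoequivalence, the $S_z$ become the simple quotients of a line bundle. So there is a root $\beta$ such that $\chi(\beta,B)=\sum_z[B:S_z]$ for $B\in\T_d$. Adding a multiple of $\delta$, we may assume $0\le\rk\beta<h$. Let $A\in\T_{d'}$ be indecomposable. By (a), \eqref{est} and \eqref{theta},
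\[
\chi(\beta,G_*A)=\chi(G^*\beta,A)>0.
\]
Also $\chi(\delta,G_*A)=\chi(\delta_{d'},A)=0$, so $G_*A$ has slope $d/h$.

If $G_*A$ is semistable, it has some $S_z$ as a composition factor, and then $\Hom(N_z,G_*A)\ne0$. If not, it has a summand of larger slope, and $\Hom(N_z,G_*A)\neq0$ for all $z$. By adjunction, $\Hom(N_z,G_*A)\ne0$ implies that $A$ lies in $\varphi(z)$. Hence $\varphi$ is surjective. In particular it is not constant, so the second case never occurs.

Now let $A\in\C^{\sigma'}\cap\T_{d'}$. We have found $z$ with $\Hom(N_z,G_*A)\ne0$, and $z\in Z(\sigma,d)$ by \eqref{closed}. So every element of $Z(\sigma',d')$ has a preimage in $Z(\sigma,d)$.

Finally, let $z'$ be a tube of $\T_{d'}$ whose simple objects are line bundles. They belong to $\C^{\sigma'}$ by \ref{frame}. Suppose that $z'$ has only one preimage $z$ in $Z(\sigma,d)$. Then $G^*N_z$ maps onto each of these line bundles, so it is their direct sum. By \ref{conn}(3) and \eqref{theta}, there is a line bundle $L$ with $\theta(L)=0$. Applying (a) to $\pm[L]$ gives $\chi(L,\delta)=0$. Hence $\eps(L)=0$, contrary to (b).
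\end{proof}

\subsection{Cases (A), (B) and (C)}

We use frames of type $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$ respectively. If $l_i=(m_i)$, the positions are equally spaced. Otherwise the positions $w_i(0),\dots,w_i(m_i-1)$ are given by the table, in which $\eps_i$ is $w_i(a)-a/m_i$ minus its mean value.
\begin{center}
\begin{tabular}{c|l|l|l}
$m_i$ & $l_i$ & positions & $\eps_i$\\\hline
3 & $(2,1)$, $(4)$ & $(0,1,2)/4$ & $(1,0,-1)/12$\\
3 & $(5)$ & $(0,1,2)/5$ & $(2,0,-2)/15$\\
  &       & or $(0,1,3)/5$ & $(1,-1,0)/15$\\\hline
4 & $(3,1)$ & $(0,1,2,4)/6$ & $(1,0,-1,0)/12$\\
4 & $(5)$ & $(0,1,2,3)/5$ & $(3,1,-1,-3)/40$\\\hline
6 & $(5,1)$ & $(0,1,2,4,6,8)/10$ & $(2,0,-2,-1,0,1)/30$\\
6 & $(4,2)$ & $(0,1,2,4,5,6)/8$ & $(1,0,-1,1,0,-1)/24$\\
6 & $(7)$ & $(0,1,2,3,4,5)/7$ & $(5,3,1,-1,-3,-5)/84$\\
6 & $(4,3)$, $(3,2,1)$ & $(0,3,4,6,8,9)/12$ & $(0,1,0,0,0,-1)/12$
\end{tabular}
\end{center}
For a single exponent $l$, we use $m_i$ residues $n$ modulo $l$. For $(4,3)$, we omit one residue of the chain of period $4$. In the other cases we use all pairs. Whichever residues are used, the listed positions are obtained for suitable $\xi_{ij}\in[0,1)$.

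Call $d$ \emph{admissible} if $3\mid d$, or if we are not in case (C) with $l_1=(2,1)$.

\begin{lem}\label{table}
For these $\eps_i$ and admissible $d$, we have $\theta(\beta)>0$ for every root $\beta$ with $\chi(\beta,\delta)>0$.
\end{lem}
\begin{proof}
We may assume that $r=\rk\beta$ satisfies $0\le r<h$. If $r=0$, the non-zero jumps of $\beta$ are a $1$ and a $-1$ at the same point. Then $\chi(\beta,\delta)/h=(a'-a)/m_i$ and $\theta(\beta)=w_i(a')-w_i(a)$ for some integers $a<a'$, so $\theta(\beta)>0$.

Let $r>0$. The minimum of $\chi(\beta,\beta)$ in rank $r$ is $1$, so the jumps of $\beta$ are as equal as possible. They are $\lfloor r/m_i\rfloor+1$ on a subset $J_i\subset\{0,\dots,m_i-1\}$ with $r\bmod m_i$ elements, and $\lfloor r/m_i\rfloor$ elsewhere. Thus $\eps(\beta)=\sum_i\eps_i(J_i)$. In case (A), this is at most $\frac1{12}+\frac1{12}+\frac2{15}<\frac13$. In case (B), it is at most $\frac1{12}+\frac1{10}<\frac14$.

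In case (C), it is at most $\frac1{12}+\frac9{84}<\frac13$. So we only have to exclude $\chi(\beta,\delta)=1$ together with $\eps(\beta)\ge\frac16$. The inequality forces $l_1=(2,1)$, $r\ne3$, $J_1=\{0\}$ or $\{0,1\}$, and $\eps_2(J_2)\ge\frac1{12}$. Moreover
\[
\chi(\beta,\delta)\equiv rd-3b_{01}-2\Sigma J_1-\Sigma J_2\pmod 6.
\]
Hence $\Sigma J_2$ is even if $r=2$, and odd if $r=4$. For $l_2=(5,1),(4,2),(7)$, the inequality leaves respectively
\[
J_2=\{0,5\}\text{ or }\{0,1,4,5\},\qquad \{0,3\}\text{ or }\{0,1,3,4\},\qquad\{0,1\}\text{ or }\{0,1,2,3\},
\]
and all of these have the wrong parity. For the last line of the table, we need $1\in J_2$ and $5\notin J_2$. Parity leaves $\{1\}$, $\{1,3\}$, $\{0,1,2,4\}$ and $\{0,1,2,3,4\}$. Then $\chi(\beta,\delta)$ is congruent to $d-1$, $2d$, $d-1$ and $2d$ modulo $3$. None of these is $1$ when $3\mid d$.
\end{proof}

In each case, some point carries at least two chains. Add a small $\eta>0$ to the number $\xi_{ij}$ of one of them. If this chain occupies $c$ of the $m_i$ positions, then $\eps(L)$ changes by $\eta(1-c/m_i)$ or by $-\eta c/m_i$ for every line bundle $L$. The function $\eps$ takes finitely many values on roots. So we can fix $\eta$ such that \ref{table} still holds and $\eps(L)\ne0$ for all $L$. We call the resulting frames \emph{standard}.

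\begin{prop}\label{ABC}
The exponents in cases (A), (B) and (C) are not of finite type.
\end{prop}
\begin{proof}
Let $\sigma$ be standard and $d$ admissible. Put $s_{ij}=\lfloor pl_{ij}\xi_{ij}\rfloor$. Since $p\nmid l_{ij}$, the map $n\mapsto pn+s_{ij}$ permutes the residues modulo $l_{ij}$. Choose a standard frame $\sigma'$ on the images of the residues used by $\sigma$. With absolute error bounds,
\[
g_i(a)/m_i=w'_i(g_i(a))+O(1)=p\,w_i(a)+O(1).
\]
So $g_i$ is increasing for large $p$, and the functions $\eps_i$ of Section \ref{Stub} differ from those of the standard frame by $O(1/p)$. There are finitely many cases, so the hypotheses of \ref{count} hold once $p$ exceeds an absolute constant.

In case (C) with $l_1=(2,1)$, adding $1$ to the shift of the chain of period one at $x_1$ adds $2$ to $d'$. Doing this at most twice makes $d'$ admissible, and preserves the estimates. We can therefore repeat the construction with $(\sigma',d')$. By \ref{count}, we obtain an infinite strictly decreasing sequence of natural numbers, which is absurd.
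\end{proof}

\subsection{Case (D)}\label{Sseries}

For large $l$, multiplication by $p$ may bring six residues modulo $l$ close together, and the preceding estimates fail. We use instead a family of bundles of rank eight with dihedral monodromy.

\paragraph{The family.}
Choose a coordinate $y$ with $x_0,x_1,x_2=-4,0,\infty$, and write $y=u+u^{-1}-2$. Let $\alpha\in\frac1{2l}\Z$ satisfy $0<\alpha\le\frac1{16}$; it will be chosen below. For $\nu=1,\dots,4$, put
\[
a_\nu=(2\nu-1)\alpha,\qquad E_\nu=\Oo(U)[u]\,u^{-a_\nu}\subset k(u^{1/2l}).
\]
Each $E_\nu$ is a bundle of rank two on $U$. Normalize valuations so that $t_i$ has valuation $1$. At $x_0$, the elements of $E_\nu$ have valuations in $\frac12\Z$. At $x_2$, we take the minimum of the orders at $u=0$ and $u=\infty$, which lies in $\pm a_\nu+\Z$. These valuations define chains of periods $2$ and $8$ on $\bigoplus E_\nu$, indexed so that $\Lambda_i(0)$ is given by valuation $\ge0$.

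At $x_1$, expansion at $u^{1/2l}=1$ identifies the completed generic fibre of $\bigoplus E_\nu$ with $k((y^{1/2}))^4$. Let $v=(v_1,\dots,v_4)$ be non-zero vectors of $k^2$, no three of them proportional. Let $\Pi\subset k^4$ be the plane of vectors $(\ell(v_\nu))_\nu$, where $\ell$ is a linear form. For $n\ge0$, define a chain of period $3$ by the adapted basis
\begin{center}
a complement of $\Pi$ in type $0$,\qquad $y^{-n}\Pi$ in type $1$,\qquad $y^{1/2}k^4$ in type $2$.
\end{center}
Let $N_v$ and $N'_v$ be the parabolic bundles of type $(2,3,8)$ obtained for $n=0$ and $n=2$. Thus $N'_v$ is a Schlesinger transform of $N_v$.

For a bundle $V$, let $V^+$ be obtained by replacing $\Lambda_0(a)$ with $\Lambda_0(a-1)$. The lattices $\Lambda_i(0)$ of $E_\nu$ give the direct image of $\Oo(-1)$ from the $u$-line, which has degree $-2$. So $N_v^+$ and $N'_v$ have the same class, with $\deg_0=-4$.

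We normalize the cross-ratio so that it equals $\lambda$ for $v=((1,0),(0,1),(1,1),(1,\lambda))$, and we write $N_\lambda$ and $N'_\lambda$ when $\lambda\ne0,1,\infty$.

Let $\sigma$ be the frame with positions $\frac12\Z$ at $x_0$, $\{0,\frac14,\frac12\}+\Z$ at $x_1$, and $\pm a_\nu+\Z\subset\alpha+\frac1l\Z$ at $x_2$. Take $q\equiv1\pmod{2l}$ with $q>5$, and take the shifts $0$ at $x_0$, $(0,2)$ at $x_1$, and $(q-1)l\alpha$ at $x_2$. Section \ref{Spull} applies with $\sigma'=\sigma$. At $x_0$ and $x_2$, the map $g_i$ multiplies positions by $q$. At $x_1$, it sends $0,1,2$ to $0$, $7$, $2+3(q-1)/2$.

The cover defined by $u^{1/2l}$ is \'etale over $U$, so the $q$th power map identifies $F^{e*}E_\nu$ with $E_\nu$. Raising adapted bases to the $q$th power, we find
\begin{equation}\label{GN}
G^*N_\lambda\simeq N'_{\lambda^q}.
\end{equation}

\paragraph{Five determinants.}
For $e_0\in\{0,1\}$, $\tau\in\{0,1,2\}$ and $c\in\mathbb R$, let $L(e_0,\tau,c)$ be the line bundle whose generator has type $e_0$ at $x_0$, type $\tau$ at $x_1$, and at $x_2$ the largest type $a$ with $w_2(a)\le c$. Put $e_1=1$ if $\tau=2$, and $e_1=0$ otherwise. Through the trace form of $k(u)/k(y)$, a morphism $N'_v\to L(e_0,\tau,c)$ is a quadruple
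\[
(y+4)^{-e_0/2}\,y^{-e_1/2}\sum_b\gamma_{\nu b}u^b,\qquad b\in a_\nu+\tfrac{e_0+e_1}2+\Z,\quad |b|\le c+\tfrac{e_0+e_1}2,
\]
whose even part in $y^{1/2}$, paired with $\Pi$, vanishes modulo $y^3$ if $\tau=0$ and modulo $y^2$ otherwise.

The coefficient of $y^j$ in $u^b+u^{-b}$ is a polynomial of degree $j$ in $b^2$. The same holds for $(u^b-u^{-b})/(by^{1/2})$. So the conditions are
\begin{equation}\label{system}
\sum_{\nu,b}\gamma_{\nu b}\,b^{e_1+2j}\,v_\nu=0\qquad(0\le j\le2\text{ if }\tau=0,\quad 0\le j\le1\text{ otherwise}).
\end{equation}
For $N_v^+$, one replaces $e_0$ by $e_0-1$ and lowers the order of vanishing by two.

Let $L_1,\dots,L_4$ be the bundles with $\tau\ne0$ and $c=(1-e_0-e_1)/2$. For two of them the exponents $b$ are the $a_\nu$, and for the other two they are the $a_\nu-\frac12$. Let $L_*=L(1,0,a_2)$. Its exponents are the four $a_\nu-\frac12$, together with $a_1+\frac12$ and $a_2+\frac12$. In all five cases, \eqref{system} is a square system.

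Let $P_\nu$ be the monic polynomial whose roots are the $b^2$ attached to $\nu$, and let $z_3,z_4$ be the roots of $P_3,P_4$. A relation between the equations is a pair of polynomials $Q=(Q_1,Q_2)$ of degree at most $\deg P_1$ with $v_\nu\cdot Q(b^2)=0$ for all $(\nu,b)$. For normalized $v$, the polynomials $Q_1,Q_2$ are scalar multiples of $P_1,P_2$. So the system is singular exactly for $\lambda=P_1(z_4)P_2(z_3)/P_2(z_4)P_1(z_3)$. The three sets of exponents give respectively
\begin{gather*}
\mu_1=\frac45,\qquad \mu_2=\frac34\cdot\frac{(1-8\alpha)^2}{(1-6\alpha)(1-10\alpha)}=\frac34\Big(1+\frac{4\alpha^2}{(1-6\alpha)(1-10\alpha)}\Big),\\
\mu_*=\frac45\cdot\frac{(1-2\alpha)(1-8\alpha)^2}{(1-4\alpha)^2(1-10\alpha)}=\frac45\Big(1+\frac{32\alpha^3}{(1-4\alpha)^2(1-10\alpha)}\Big).
\end{gather*}
The $4\times4$ determinants are multilinear invariants of $v$, so their vanishing depends only on the cross-ratio, also when two $v_\nu$ are proportional. For $N_v^+$, no exponents occur for $L_1,\dots,L_4$, and the system for $L_*$ is $\gamma_1v_1+\gamma_2v_2=0$. Hence
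\begin{equation}\label{plus}
\Hom(N^+_v,L_j)=0\quad(1\le j\le4),\qquad \Hom(N_\lambda^+,L_*)=0\quad(\lambda\ne0,1,\infty).
\end{equation}

\paragraph{Choice of $\alpha$.}
We require the following conditions in $k$. The first was used in the computation above.
\begin{enumerate}
\item In each of the five systems, the $b^2$ are non-zero and pairwise distinct.
\item $\mu_1,\mu_2,\mu_*\notin\{0,1,\infty\}$, and $\mu_*\ne\mu_1,\mu_2$.
\item $i+2j\alpha\ne0$ for integers $(i,j)\ne(0,0)$ with $|i|\le2$ and $|j|\le4$.
\end{enumerate}
They hold for real $\alpha\in(0,\frac1{16}]$, where $\frac34<\mu_2\le\mu_1<\mu_*\le\frac{112}{135}$. So they follow from $P(\alpha)\ne0$, for a fixed integer polynomial $P$ without roots in this interval. If $l\ge8(\deg P+1)$, one of the values $\alpha=c/2l$ with $1\le c\le\deg P+1$ works, since they are distinct modulo a large $p$. For the finitely many other $l$, the value $\alpha=1/2l$ works for large $p$. The lower bound on $p$ is therefore independent of $l$.

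\paragraph{A self-map of the projective line.}

\begin{lem}\label{self}
There is a surjection $\varphi:\PP(k)\to\PP(k)$ with finite fibres that fixes $0,1,\infty$ and has the following property: if $\lambda\ne\mu_1,\mu_2$ and $\varphi(\lambda)\ne0,1,\infty$, then $N'_\lambda\simeq N^+_{\varphi(\lambda)}$.
\end{lem}
\begin{proof}
For a bundle $N$ of type $(2,3,8)$, let $\bar N$ be the bundle of type $(2,2,2)$ obtained by keeping the lattices of index $0,2$ modulo $3$ at $x_1$, and $0$ modulo $4$ at $x_2$. Then $\Hom(N,L_j)=\Hom(\bar N,\bar L_j)$, and the $\bar L_j$ are the four line bundles of degree zero.

The classes $\beta$ with $\chi(\beta,\bar L_j)=0$ for all $j$ are the multiples of one class. It has rank two, all jumps $1$, $\deg_0=-1$ and $\chi(\beta,\beta)=1$, so it is the class of a unique indecomposable bundle $E$. If $\bar N$ has class $r[E]$ and no non-zero maps to the $\bar L_j$, then every summand of $\bar N$ is orthogonal to the $\bar L_j$. Hence $\bar N=E\otimes H$ with $\dim H=r$. This applies to every $N_v^+$, and to $N'_v$ when the cross-ratio is not $\mu_1$ or $\mu_2$.

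The graded pieces of $E\otimes H$ are copies of $H$. The forgotten lattices therefore amount to one subspace of $H$ and two flags of three subspaces. This embeds the category of such $N$ fully faithfully in the representations of the star-shaped quiver $\tilde E_7$. Our bundles give two complete flags and a plane in $k^4$, so their dimension vector is the minimal imaginary root.

We recall the structure of such representations (\cite{DR,DL}). Those whose summands all have defect zero are called regular. Each lies in a single tube, and their coarse moduli space is a projective line whose points are the tubes. Outside three exceptional tubes, the representation is indecomposable and determined by its tube. A smaller non-zero dimension vector of a regular representation does not occur in two different tubes.

We show that $N'_v$ is regular. Let $W$ be a summand with $\dim H=r$ and $b_{11}(W)=x$. Let its jumps at $x_2$ be at the positions $a_\nu$ for $\nu\in J$, and $1-a_\nu$ for $\nu\in J'$. Then $|J|=|J'|=r$. Up to sign, the defect of $W$ is the sum of the dimensions of the six flag subspaces plus $2x-4r$, which equals
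\[
(\Sigma J-\Sigma J')+(2x-r).
\]
Differentiation in $k(u^{1/2l})$ gives a connection on $N'_v$. Its exponents are the valuations at $x_0$ and $x_2$, and $0,-2,\frac12$ at $x_1$. Since $\deg_0W=-r$, Lemma \ref{conn}(1) gives
\[
(r-2x)+2\alpha(\Sigma J-\Sigma J')=0\quad\text{in }k.
\]
By condition (3), both $r-2x$ and $\Sigma J-\Sigma J'$ are zero. So the defect vanishes.

The representation of $N_v^+$ consists of the two opposite coordinate flags and the plane $\Pi$. Morphisms between two of these are diagonal matrices preserving the planes, so they vanish for distinct cross-ratios. A summand of non-zero defect would produce such morphisms, so these representations are regular. Two regular representations of our dimension vector in the same tube admit a non-zero morphism in some direction. Thus $v\mapsto N_v^+$ induces an injective, hence bijective, morphism from the line of cross-ratios to the moduli space. We use it to label the tubes.

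When the $v_\nu$ are proportional in two pairs, $N_v^+$ is decomposable. So the exceptional tubes are $0,1,\infty$. For such $v$, the bundle $N'_v$ decomposes with the same dimension vectors as $N^+_v$, so it lies in the same tube. The family $N'_v$ therefore defines a non-constant morphism from $\PP\setminus\{\mu_1,\mu_2\}$ to the moduli space. Its extension to $\PP$ gives $\varphi$.
\end{proof}

\begin{prop}\label{D}
The exponents in case (D) are not of finite type.
\end{prop}
\begin{proof}
Let $Z$ be the set of $\lambda\ne0,1,\infty$ such that $\hom(N_\lambda,V)$ exceeds its generic value for some $V\in\C^\sigma$. For a fixed $V$, this happens at finitely many $\lambda$. It does not happen for very positive or very negative twists of $V$. So $Z$ is finite by \ref{frame}.

Put $\psi(\lambda)=\varphi(\lambda^q)$. The numbers $\mu_1,\mu_2,\mu_*$ lie in $\mathbb F_p$. They belong to $Z$, by \eqref{closed} and \eqref{GN} applied to the $G_*L_j$ and to $G_*L_*$.

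Let $z\in Z$ be detected by $V$, and choose $\lambda$ with $\psi(\lambda)=z$. Then $\lambda\ne0,1,\infty$. We claim that $\lambda\in Z\setminus\{\mu_*\}$. This is clear if $\lambda$ is $\mu_1$ or $\mu_2$. Otherwise $G^*N_\lambda\simeq N_z^+$ by \ref{self}, so
\[
\hom(N_\lambda,G_*V^+)=\hom(N_z,V).
\]
The same identity holds for general $\lambda$, with $\psi(\lambda)$ general. Since $V^+\in\C^\sigma$, it follows from \eqref{closed} that $\lambda\in Z$. Moreover $\lambda\ne\mu_*$, because $\Hom(G^*N_{\mu_*},L_*)\ne0$ whereas $\Hom(N_z^+,L_*)=0$ by \eqref{plus}.

Thus $Z\subset\psi(Z\setminus\{\mu_*\})$. This is impossible for a finite set containing $\mu_*$.
\end{proof}

The theorem of the introduction now follows from \ref{dict}, \ref{suff}, \ref{list}, \ref{ABC} and \ref{D}.

\subsection{Cox rings of complexity one}\label{Scox}

Let $X$ be a normal complete rational complex variety with a torus action of complexity one, and let $\pi:X\dashrightarrow\PP$ be the rational quotient. Then $\Cox(X)$ is a polynomial ring over a trinomial ring, whose exponents are the multiplicities in the divisors $\pi^*(x_i)$ (\cite[Thm 4.4.1.6]{ADHL}).

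Now let $X$ be a normal almost homogeneous variety of complexity one under a connected reductive group with trivial Picard group, and assume that $X$ has only constant units. Let $\pi$ be the rational quotient by a Borel subgroup. Vezier proved that the same description holds for the invariants of the maximal unipotent subgroup in $\Cox(X)$ (\cite[\S3.3]{Ve}).

\begin{cor}
Let $A$ be one of these two algebras, and let $D_x$ be the sum of the multiplicities in $\pi^*(x)$. If $\sum_x(1-1/D_x)<2$, then the reductions of $A$ to all sufficiently large characteristics have FFRT. Otherwise, none of them does.
\end{cor}
\begin{proof}
Spread out the trinomial presentation so that the $x_i$ remain distinct, and take a geometric fibre whose characteristic exceeds $p_0$ and all exponents. Adjoining a variable $S$ does not affect FFRT, since $F^e_*(R[S])\simeq(F^e_*R)[S]^{\oplus q}$. So the theorem applies.
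\end{proof}

\end{document}
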